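# Median vorticity, regularity and optimal dimension estimates in the depleted regime of the 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbon, Donzis, Gupta, Kerr, Pandit and Vincenzi identified a depleted regime of the periodic 3D Navier–Stokes equations, labelled by $1\le\lambda<2$, in which solutions are regular and the attractor has Lyapunov dimension at most $Re^{3(6-\lambda)/[5(2-\lambda)]}$. Both conclusions are strengthened here. Regularity needs no information about the tail of the vorticity distribution: the maximum in the Beale–Kato–Majda criterion can be replaced by the enstrophy-weighted median, or by any other quantile. Moreover, depletion is needed only along a sequence of times. In the range of depletion reported in simulations, the dimension estimate is reduced to $Re^{9(4-\lambda)/[4(5-2\lambda)]}$, which is Landau's $Re^{9/4}$ at $\lambda=1$. Written in terms of the Kolmogorov length, both the new exponent and its range of validity are shown to be optimal when time-periodic forces are allowed.

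## 1 Introduction

The Landau–Lifshitz picture of turbulence assigns $(L/\eta_K)^3\sim Re^{9/4}$ degrees of freedom to a flow in a box of side $L$, where $\eta_K$ is the Kolmogorov length. Rigorous versions of this count need an assumption that limits intermittency. This paper asks how much follows from one such assumption, which has numerical support.

Units are chosen so that $L=\nu=1$. On the periodic box $\mathcal V=[0,1]^3$, the scaled moments of the vorticity $\omega=\operatorname{curl}u$ are

$$\Omega_m=\|\omega\|_{2m},\qquad D_m=\Omega_m^{\alpha_m},\qquad \alpha_m=\frac{2m}{4m-3}.\tag{1.1}$$

Thus $D_1$ is the enstrophy, and its time average is $\langle D_1\rangle=(L/\eta_K)^4$. Prompted by the simulations in [2], Gibbon *et al.* [1] studied the depletion condition

$$D_m\le K D_1^{A_{m,\lambda}},\qquad A_{m,\lambda}=\frac{(m-1)\lambda+1}{4m-3},\tag{1.2}$$

with $K=1$. They called the range $1\le\lambda\le2$ regime I. Their data have $1.15\le\lambda\le1.5$, and $A_{m,\lambda}<\frac12$ for $2\le m\le9$. They showed that solutions obeying (1.2) at all times are regular and that, for $\lambda<2$,

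$$\limsup_{t\to\infty}D_1\le c\,Gr^{\frac4{2-\lambda}},\qquad d_L\le c\,Re^{\frac{3(6-\lambda)}{5(2-\lambda)}}.\tag{1.3}$$

Here $Gr$ is the Grashof number and $d_L$ is the Lyapunov dimension of the attractor. Their Hölder estimate of the vortex stretching requires $m\ge\frac32$. The same bounds appear in the later paper [3], which also treats $\lambda\ge\frac52$ under a closure relation and a restriction on the data. Three improvements are made here.

**Regularity.** For $0<\theta\le1$, let $W_\theta(t)$ be the least $W\ge0$ for which

$$\int_{|\omega|\le W}|\omega|^2\,dV\ge\theta D_1 .\tag{1.4}$$

So $W_1=\|\omega\|_\infty$, while $W_{1/2}$ is the enstrophy-weighted median. It is proved in §2 that a singularity at a finite time $T^*$ forces

$$\int_0^{T^*}W_\theta\,dt=\infty\qquad\text{and}\qquad\lim_{t\to T^*}\frac{W_\theta}{D_1}=\infty\qquad\text{for every }\theta\in(0,1].\tag{1.5}$$

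For $\theta=1$ the first statement is the Beale–Kato–Majda criterion [4]. The second shows that a singularity is excluded if (1.2) holds, with $\lambda\le2$ and any $m>1$, along a single sequence of times tending to $T^*$.

**Dimension.** The condition $A_{m,\lambda}\le\frac12$ is equivalent to $m\ge m_\lambda:=(5-2\lambda)/(4-2\lambda)$. In this range §3 gives

$$d_L\le c\,(1+\langle D_1\rangle)^{\gamma_\lambda},\qquad \gamma_\lambda=\frac{3(4-\lambda)}{4(5-2\lambda)} .\tag{1.6}$$

For the forces used in [1] this means $d_L\le c\,Re^{3\gamma_\lambda}$. Table 1 compares the exponents.

| $\lambda$ | $1$ | $1.15$ | $1.5$ | $\to2$ |
|---|---|---|---|---|
| exponent in (1.3) | $3$ | $3.42$ | $5.4$ | $\infty$ |
| new exponent $3\gamma_\lambda$ | $9/4$ | $2.38$ | $2.81$ | $9/2$ |
| $m_\lambda$ | $3/2$ | $1.59$ | $2$ | $\infty$ |

*Table 1. Exponents of $Re$ in the two dimension estimates, and the least $m$ for which (1.6) applies.*

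**Optimality.** Time-periodic solutions that obey (1.2) and attain (1.6) up to a constant are constructed in §4, for every $1\le\lambda<2$. The same construction shows that no bound for $d_L$ in terms of $\langle D_1\rangle$ alone exists when $A_{m,\lambda}>\frac12$. The forces in these examples are time-periodic.

The argument of §2 starts from the convexity calculation behind Constantin's $L^1$ bound on the vorticity [5]. Other refinements of the classical criteria discard high wavenumbers [6], split the vorticity between two function spaces [7], or divide a Prodi–Serrin integrand by a critical norm of the velocity [8]. In (1.5) it is the high amplitudes that are discarded.

Earlier dimension estimates of Landau type use a modified dissipation length. It is built from $\|\nabla u\|_\infty$ in [9] and from a non-standard spatial average in [10]. In [11] the exponent $24/5$ is obtained with a length built from $\sup_tD_1$. Estimate (1.6) uses the ordinary mean dissipation rate.

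## 2 Regularity from the weaker part of the vorticity

Let $H$ be the space of mean-zero, divergence-free fields in $L^2(\mathcal V)$, with Leray projector $\mathbb P$. Consider

$$\partial_tu+u\cdot\nabla u=\Delta u-\nabla p+f,\qquad \operatorname{div}u=0,\tag{2.1}$$

with smooth initial data in $H$. The force is smooth and $H$-valued, may depend on time, and satisfies $\|f(t)\|_2\le Gr$, where $Gr\ge1$. Constants $c$ may depend on $m$, $\lambda$, $K$ and $\theta$.

Let $[0,T^*)$ be the maximal interval of smoothness. Two standard facts will be used [12]. Firstly, if $T^*<\infty$, then $D_1\to\infty$ as $t\to T^*$ and $\int_0^{T^*}D_1^2\,dt=\infty$. Secondly, $E=\|u\|_2^2$ obeys $\dot E+D_1\le Gr^2$ and $E\le D_1$. Hence $D_1$ is integrable on bounded intervals, and

$$\int_{t-1}^tD_1\,d\tau\le3Gr^2\qquad\text{for } t\ge t_1:=1+\ln(1+E(0)).\tag{2.2}$$

### 2.1 A truncated enstrophy

For a fixed level $W>0$ define

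$$\phi(\omega)=2W\left(\sqrt{W^2+|\omega|^2}-W\right),\qquad Z_W(t)=\int_{\mathcal V}\phi(\omega)\,dV .$$

The function $\phi$, its gradient $\phi'$ and its Hessian $\phi''$ satisfy

$$\tfrac45\min(|\omega|,W)^2\le\phi\le|\omega|^2,\qquad|\phi'|\le2W,\qquad0\le\phi''\le2I.\tag{2.3}$$

Write the vorticity equation as

$$\partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u+\sum_{j=1}^3\partial_j(\partial_j\omega+e_j\times f),$$

multiply by $\phi'(\omega)$ and integrate. The advection term vanishes. The stretching term is at most $2W\|\omega\|_2\|\nabla u\|_2=2WD_1$. Completing the square, the remaining terms give

$$-\sum_j\int\partial_j\omega\cdot\phi''\,(\partial_j\omega+e_j\times f)\,dV\le\frac14\sum_j\int(e_j\times f)\cdot\phi''\,(e_j\times f)\,dV\le Gr^2 .$$

Therefore, for $t_0\le t<T^*$,

$$Z_W(t)\le D_1(t_0)+Gr^2(t-t_0)+2W\int_{t_0}^tD_1\,d\tau .\tag{2.4}$$

Since (2.4) holds for every $W$, the level may be chosen after $t$ is fixed, and the starting time may be adapted to the level.

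Let $a\ge D_1(t_0)+Gr^2(t-t_0)$. If $t-t_0>1/W$, average (2.4) over starting times in $[t-1/W,t]$. This gives $Z_W(t)\le a+3W\int_{t-1/W}^tD_1\,d\tau$. If $t-t_0\le1/W$, use (2.4) as it stands. In both cases the Cauchy–Schwarz inequality yields

$$Z_W(t)\le a+3W^{1/2}\left(\int_{t_0}^tD_1^2\,d\tau\right)^{1/2}.\tag{2.5}$$

Now introduce the scale-invariant quantity

$$Q(t)=\|\omega\|_{L^{3/2,\infty}}^{3/2}=\sup_{W>0}W^{3/2}\operatorname{vol}\{|\omega|>W\}.$$

Levels $W\le1$ contribute at most $1$ to the supremum. For $W>1$, combine (2.5) with the bound $\frac45W^2\operatorname{vol}\{|\omega|>W\}\le Z_W$ from (2.3). This proves the following.

**Proposition 1.** *Let $0\le t_0\le t<T^*$ and $a\ge D_1(t_0)+Gr^2(t-t_0)$. Then, with an absolute constant $c$,*

$$(1+Q(t))^2\le c\,J(t),\qquad J(t):=(1+a)^2+\int_{t_0}^tD_1^2\,d\tau .\tag{2.6}$$

### 2.2 Conditions for a singularity

Put $\Lambda=D_1^2/(1+Q)^2$. By (1.4),

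$$\theta D_1\le\int_0^{W_\theta}2s\operatorname{vol}\{|\omega|>s\}\,ds\le4QW_\theta^{1/2},$$

so $\Lambda\le16\,\theta^{-2}W_\theta$. On any interval where one value of $a$ is admissible, (2.6) then gives

$$\frac d{dt}\ln J=\frac{D_1^2}{J}\le c\,\Lambda\le c\,W_\theta .\tag{2.7}$$

Suppose that $T^*<\infty$, and take $a=D_1(t_0)+Gr^2T^*$. Then $J\to\infty$, so neither $\Lambda$ nor $W_\theta$ is integrable up to $T^*$.

Next choose $W=W_\theta(t)$ in (2.4). By (2.3),

$$\tfrac45\theta D_1(t)\le a+2W_\theta(t)\int_{t_0}^tD_1\,d\tau.\tag{2.8}$$

Because $D_1\to\infty$, it follows that

$$\liminf_{t\to T^*}\frac{W_\theta}{D_1}\ge\frac{2\theta}5\left(\int_{t_0}^{T^*}D_1\,d\tau\right)^{-1}.$$

The right-hand side tends to infinity as $t_0\to T^*$.

Finally, suppose that $W_\theta/(D_1\ln D_1)$ were bounded near $T^*$. Then (2.7) would give $D_1/\ln D_1\le cJ$, and so $\ln D_1\le c\ln J$ near $T^*$. Using (2.7) again, $\frac d{dt}\ln J\le cD_1\ln J$. Gronwall's inequality would keep $J$ bounded, which is a contradiction. These conclusions are collected as follows.

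**Proposition 2.** *If $T^*<\infty$, then*

$$\int_0^{T^*}\frac{\|\omega\|_2^4}{1+\|\omega\|_{L^{3/2,\infty}}^3}\,dt=\infty,\tag{2.9}$$

*and, for every $\theta\in(0,1]$,*

$$\int_0^{T^*}W_\theta\,dt=\infty,\qquad\lim_{t\to T^*}\frac{W_\theta}{D_1}=\infty,\qquad\limsup_{t\to T^*}\frac{W_\theta}{D_1\ln D_1}=\infty.\tag{2.10}$$

**Remark 1.** For $m>1$, Chebyshev's inequality reads $\int_{|\omega|>W}|\omega|^2dV\le W^{2-2m}D_m^{4m-3}$. Hence

$$W_{1/2}\le\left(2D_m^{4m-3}/D_1\right)^{1/(2m-2)},\tag{2.11}$$

and (1.2) implies $W_{1/2}\le cD_1^{\lambda/2}$. By (2.10), a singular solution lies outside regime I on an entire interval $(T^*-\epsilon,T^*)$, for each $m>1$ and each $K$. There is no converse to (2.11), because a narrow spike carrying little enstrophy can make $D_m$ arbitrarily large.

**Remark 2.** From $\Lambda\le64W_{1/2}$, $D_1\ge\Lambda^{1/2}$ and (2.11) one finds $\Lambda\le cD_m^2$. So (2.9) also contains Beirão da Veiga's criteria $\int D_m^2\,dt<\infty$ [13] for all $m\ge1$.

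### 2.3 The absorbing ball

Let $t_1\le t<T^*$. By (2.2) there is a time $t_0\in[t-1,t]$ with $D_1(t_0)\le3Gr^2$, so $a=4Gr^2$ is admissible on $[t_0,t]$. Inequality (2.8) becomes

$$\tfrac45\theta D_1(t)\le Gr^2\,(4+6W_\theta(t)).$$

If instead it is known that $W_\theta\le KD_1$ throughout $[t-1,t]$, then (2.7) gives both $D_1\le cJ$ and $J(t)\le(1+a)^2\exp(c\,Gr^2)$. These two observations prove the next result.

**Proposition 3.** *Let $t_1\le t<T^*$. If $W_\theta\le KD_1^{\lambda/2}$ at the single time $t$, with $1\le\lambda<2$, then*

$$D_1(t)\le c\,Gr^{4/(2-\lambda)}.$$

*If $W_\theta\le KD_1$ on $[t-1,t]$, then $D_1(t)\le\exp(c\,Gr^2)$.*

**Remark 3.** The ball in (1.3) therefore contains the solution whenever it visits regime I with $\lambda<2$, whatever excursions it has made before. At $\lambda=2$ there is also a ball, whereas the bound in [1] grows exponentially in time.

## 3 An improved estimate for the attractor dimension

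For a divergence-free field $h$ write

$$\mathcal B_hv=-\mathbb P\operatorname{div}(h\otimes v+v\otimes h).$$

The linearization of (2.1) is $\partial_tv=(\Delta+\mathcal B_u)v$. Denote its solution operator on $H$ by $S_u(t)$.

Let $\mathcal A$ be either a single global smooth solution or, for a steady force, an invariant set of smooth solutions that is bounded in $H$, such as the attractor of [1]. Define

$$\langle g\rangle=\limsup_{T\to\infty}\sup_{\mathcal A}\frac1T\int_0^Tg\,dt,\qquad q_N=\limsup_{T\to\infty}\sup_{\mathcal A}\frac1T\ln\|\wedge^NS_u(T)\| .$$

The number $q_N$ is the growth rate of $N$-volumes, that is, the sum of the first $N$ global Lyapunov exponents. The ratio $q_N/N$ is non-increasing. The Kaplan–Yorke dimension satisfies $d_L<N$ if $q_N<0$, and $d_L\ge N$ if $q_N\ge0$.

By the trace formula [12, 14], the logarithmic growth rate of an $N$-volume is

$$\mathrm{Tr}_N=\sum_{j=1}^N\big((\Delta+\mathcal B_u)\psi_j,\psi_j\big)\le-\Theta+\int_{\mathcal V}|\nabla u|\,\Phi\,dV,$$

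where the $\psi_j$ are orthonormal in $H$, $\Theta=\sum\|\nabla\psi_j\|_2^2$ and $\Phi=\sum|\psi_j|^2$. Hölder's inequality and the Lieb–Thirring inequality [14] give

$$N^{5/3}\le\int\Phi^{5/3}dV\le c\,\Theta .$$

In [1] the stretching term is estimated through $\|\Phi\|_{5/3}$ alone. The gain here comes from also using $\|\Phi\|_1=N$, which leaves the order of the vorticity moment free. For $\frac54\le n<\infty$, interpolation and the bound $\|\nabla u\|_{2n}\le c\,\Omega_n$ show that

$$\int|\nabla u|\,\Phi\,dV\le c\,\Omega_nN^{1-\frac5{4n}}\Theta^{\frac3{4n}}\le\tfrac12\Theta+c\,D_n^2N^{\frac{4n-5}{4n-3}} .$$

Consequently

$$\mathrm{Tr}_N\le-c_1N^{5/3}+c_2D_n^2\,N^{\frac{4n-5}{4n-3}}.\tag{3.1}$$

The two powers of $N$ differ by $4\alpha_n/3$. After a time average,

$$d_L\le1+c\,\langle D_n^2\rangle^{3/(4\alpha_n)}.\tag{3.2}$$

Depletion passes from $m$ to every $n\in[1,m]$, because Hölder's inequality and (1.2) give

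$$D_n^{4n-3}\le D_1^{\frac{m-n}{m-1}}\left(D_m^{4m-3}\right)^{\frac{n-1}{m-1}}\le c\,D_1^{(n-1)\lambda+1}.$$

Choose $n=m_\lambda\ge\frac32$. Then $A_{n,\lambda}=\frac12$, so $D_n^2\le cD_1$ and only the mean enstrophy enters (3.2). For this $n$ one has $3/(4\alpha_n)=\gamma_\lambda$.

For a steady force of fixed shape at the box scale, Doering and Foias [15] proved that $\langle D_1\rangle\le c\,Re^3$ when $Re=\langle E\rangle^{1/2}\ge1$. The outcome is the following.

**Proposition 4.** *Let $1\le\lambda<2$ and $A_{m,\lambda}\le\frac12$. If (1.2) holds at all times on $\mathcal A$, then*

$$d_L(\mathcal A)\le c\,(1+\langle D_1\rangle)^{\gamma_\lambda},$$

*with $c$ independent of the force. For the forces of [15] and $Re\ge1$,*

$$d_L(\mathcal A)\le c\,Re^{\frac{9(4-\lambda)}{4(5-2\lambda)}} .$$

**Remark 4.** For $\frac54\le m<m_\lambda$, take $n=m$ in (3.2) and use Proposition 3 together with $\langle D_1\rangle\le Gr^2$. This case and the previous one combine to give

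$$d_L\le c\,Gr^{\frac{3(4-\lambda)}{4n(2-\lambda)}},\qquad n=\min(m,m_\lambda).$$

The Grashof exponent in [1] is the value of this expression at $n=\frac54$, so it is lowered for every $m>\frac54$.

## 4 Solutions that attain the estimate

The examples alternate between bursts, during which many small unstable vortex rings are present, and periods of rest. The rings are treated in §4.1 and the passage between the two phases in §4.2. The solution is assembled in §4.3.

### 4.1 An array of unstable rings

Arrays of unstable vortices were used to bound two-dimensional attractor dimensions from below in [16]. The three-dimensional input needed here is a result of Albritton, Brué and Colombo [17, §2], which builds on Vishik's unstable vortex:

> There is a smooth, compactly supported, divergence-free field $\bar u$ on $\mathbb R^3$, axisymmetric without swirl and vanishing near the axis, about which the linearized Euler vorticity equation has an eigenvalue $z_0$ with $\operatorname{Re}z_0>0$. The eigenfunction is axisymmetric, azimuthal and square-integrable.

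The following form of Rouché's theorem will be applied twice.

**(R)** *Let $F(z)$ be a holomorphic family of compact operators on $\operatorname{Re}z>0$. Suppose that $I-F(z)$ is invertible somewhere, but not at $z_*$. Then there is a closed disc about $z_*$, inside the half-plane, such that every holomorphic compact family $\tilde F$ sufficiently close to $F$ in norm on the disc has the eigenvalue $1$ at some point of the disc.*

To see this, use the analytic Fredholm theorem to choose a disc on whose boundary $I-F$ is invertible. If $I-\tilde F$ were invertible throughout the disc, the maximum principle would bound its inverse at $z_*$ by twice the boundary maximum of $\|(I-F)^{-1}\|$. For $\tilde F$ close to $F$, this would make $I-F(z_*)$ invertible.

*Adding viscosity.* This step follows the method of [17, §3]. In cylindrical coordinates $(r,\varphi,x_3)$, the linearized Euler operator on axisymmetric vorticities $\zeta=\zeta^\varphi e_\varphi\in L^2(\mathbb R^3)$ is $\mathcal T+\mathcal C$, where

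$$\mathcal T\zeta=-r\,\bar u\cdot\nabla(\zeta^\varphi/r)\,e_\varphi,\qquad\mathcal C\zeta=-r\,v\cdot\nabla(\bar\omega^\varphi/r)\,e_\varphi .$$

Here $\bar\omega=\operatorname{curl}\bar u$, and $v\in\dot H^1\subset L^6$ is the Biot–Savart velocity of $\zeta$. The operator $\mathcal C$ is compact by Rellich's theorem.

Use the equivalent norm $\|\psi\zeta\|_2$, where $\psi>0$ is smooth and axisymmetric, equals $1/r$ near $\operatorname{supp}\bar u$, and equals $1$ near the axis and outside a compact set. In this norm $\mathcal T$ generates a unitary group, smooth compactly supported fields form a core, and $\operatorname{Re}(\Delta\zeta,\zeta)\le c\|\zeta\|^2$.

It follows that $(z-\mathcal T-\epsilon\Delta)^{-1}$ is bounded by $(\operatorname{Re}z-c\epsilon)^{-1}$. Testing on the image of the core under $z-\mathcal T$ shows that it converges strongly to $(z-\mathcal T)^{-1}$ as $\epsilon\to0$. Since $\mathcal C$ is compact,

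$$(z-\mathcal T-\epsilon\Delta)^{-1}\mathcal C\to(z-\mathcal T)^{-1}\mathcal C$$

in norm, locally uniformly in $z$. The limit has small norm when $\operatorname{Re}z$ is large. By (R), $\epsilon\Delta+\mathcal T+\mathcal C$ has an eigenvalue with positive real part for some $\epsilon>0$.

Put $U=\bar u/\epsilon$. A field in $L^2+L^6$ with zero curl and divergence vanishes, so the velocity of the eigenfunction solves $(z_1-\Delta)v=\mathcal B_Uv$ for some $z_1$ with $\operatorname{Re}z_1>0$. Equivalently,

$$v=G_{z_1}*(U\otimes v+v\otimes U),\tag{4.1}$$

where $G_z$ is the kernel of $-(z-\Delta)^{-1}\mathbb P\operatorname{div}$ on $\mathbb R^3$.

*Making the array.* The kernel $G_z$ is a linear combination of first derivatives of $e^{-\sqrt z|x|}/|x|$ and third derivatives of $(1-e^{-\sqrt z|x|})/(z|x|)$. It is therefore integrable and is $O(|x|^{-4})$ at infinity, locally uniformly in $z$.

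Let $O$ be a ball containing $\operatorname{supp}U$. On $L^2(O)$ define $F(z)v$ to be the restriction to $O$ of $G_z*(U\otimes v+v\otimes U)$. This family is holomorphic, is compact because it gains a derivative, and tends to zero as $z\to+\infty$. By (4.1), $I-F(z_1)$ is not invertible.

For a spacing $R$, an integer $k\ge1$ and $\xi\in\{0,\dots,k-1\}^3$, set

$$F_\xi(z)v(x)=\sum_{j\in\mathbb Z^3}e^{2\pi i\xi\cdot j/k}\,\big[G_z*(U\otimes v+v\otimes U)\big](x-Rj).\tag{4.2}$$

For large $R$ and $z$ near $z_1$, one has $\|F_\xi-F\|\le cR^{-4}$, uniformly in $k$ and $\xi$. By (R) there are $\sigma,\delta>0$ such that, for $R\ge1/\delta$, each $F_\xi$ has a non-zero fixed vector at some $z_\xi$ with $\operatorname{Re}z_\xi\ge\sigma$. Take $\delta$ small enough that the balls $O+Rj$ are disjoint.

The series (4.2) extends this fixed vector to a field on $\mathbb R^3$ satisfying

$$v(x+Rj)=e^{2\pi i\xi\cdot j/k}v(x),\qquad v=G_{z_\xi}*(U_R\otimes v+v\otimes U_R),$$

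where $U_R=\sum_jU(\cdot-Rj)$. An integrable kernel acts on Fourier series through its symbol, and the symbol of $G_z$ vanishes at the origin. So $v$ is a mean-zero, divergence-free, $kR$-periodic eigenfunction of $\Delta+\mathcal B_{U_R}$. Different $\xi$ give different characters under translation, and hence independent eigenfunctions. Rescaling lengths by $\ell=1/(kR)$ gives the following.

**Proposition 5.** *If $k\ell\le\delta$ and*

$$V(x)=\sum_{j\in\mathbb Z^3}\ell^{-1}U\!\left(\frac{x-j/k}{\ell}\right),$$

*then the operator $\Delta+\mathcal B_V$ on $H$ has at least $k^3$ eigenvalues, counted with multiplicity, whose real parts are at least $\sigma\ell^{-2}$.*

### 4.2 Steering a subspace of perturbations

The perturbations amplified during a burst must be transferred to the slowest-decaying Stokes modes, and later returned. This subsection shows that such transfers are always possible. Commutators of linearized Euler operators have been used to control single directions in two dimensions [18, 19]. Here a subspace is needed, in three dimensions.

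Let $X,Y\subset H$ have the same finite dimension $N$. The spaces $e^\Delta X$ and $e^\Delta Y$ also have dimension $N$, and they consist of real-analytic fields. For smooth $h\in H$, the linearized Euler operator $\mathcal B_h$ generates a group on $H$ that is strongly continuous in every Sobolev norm. Let $\mathcal G$ be the group of finite products of the operators $e^{\mathcal B_h}$.

Choose $G\in\mathcal G$ to maximize the rank $r$ of the pairing $(Gx,y)$ on $e^\Delta X\times e^\Delta Y$, and suppose that $r<N$. Take bases $x_i$, $y_i$ in which its matrix is $\operatorname{diag}(I_r,0)$. Put $v=Gx_{r+1}$ and $w=y_{r+1}$, both of which are non-zero.

On smooth fields,

$$e^{\epsilon\mathcal B_h}e^{\epsilon\mathcal B_g}e^{-\epsilon\mathcal B_h}e^{-\epsilon\mathcal B_g}=I+\epsilon^2[\mathcal B_h,\mathcal B_g]+O(\epsilon^3).$$

When $G$ is multiplied on the left by this operator, the leading minor of order $r+1$ becomes $\epsilon^2([\mathcal B_h,\mathcal B_g]v,w)+O(\epsilon^3)$. It must vanish, because $r$ is maximal.

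Let $\Sigma=\nabla w+(\nabla w)^T$. An integration by parts gives $(\mathcal B_hv',w)=\int h\cdot\Sigma v'\,dV$ for any smooth $v'\in H$. Hence

$$\int h\cdot\Sigma\,\mathcal B_gv\,dV=\int g\cdot\Sigma\,\mathcal B_hv\,dV\tag{4.3}$$

for all smooth $g,h\in H$. By bilinearity this also holds for complex $g$ and $h$.

Since $v\cdot\nabla g-g\cdot\nabla v$ belongs to $H$,

$$\mathcal B_gv=-v\cdot\nabla g+(I-2\mathbb P)(g\cdot\nabla v),$$

and the last term is $O(\|g\|_2)$ in $L^2$. Take $n\in\mathbb Z^3\setminus\{0\}$, a real vector $b=n\times b'$, a smooth periodic function $\chi$, and a large $\kappa\in2\pi\mathbb N$. Insert

$$g=b\,e^{i\kappa n\cdot x},\qquad h=\frac i\kappa\operatorname{curl}\left(\chi b'e^{-i\kappa n\cdot x}\right)=\left(\chi b+\frac i\kappa\nabla\chi\times b'\right)e^{-i\kappa n\cdot x}$$

into (4.3). Its left and right sides are, respectively,

$$\mp\, i\kappa\int\chi\,(v\cdot n)(b\cdot\Sigma b)\,dV+O(1).$$

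Thus $(v\cdot n)(b\cdot\Sigma b)=0$ at every point. By scaling and density this holds for all real orthogonal pairs $n,b$.

At a point where $v\neq0$, every $b$ not parallel to $v$ is orthogonal to some $n$ with $v\cdot n\ne0$. So $\Sigma=0$ there. Being analytic and zero on an open set, $\Sigma$ vanishes identically. Then $\Delta w=\operatorname{div}\Sigma=0$ and $w=0$, which is a contradiction. Therefore $r=N$, and the pairing $(e^\Delta Ge^\Delta x,y)$ is non-degenerate on $X\times Y$.

It remains to approximate $e^\Delta Ge^\Delta$ by a viscous solution operator. Holding $u=h/\epsilon$ for a time $\epsilon$ produces $e^{\epsilon\Delta+\mathcal B_h}$. By the energy estimate these operators are uniformly bounded, and they converge strongly to $e^{\mathcal B_h}$ as $\epsilon\to0$. Some piecewise constant path $u(t)$, $0\le t\le\tau$, therefore gives a non-degenerate pairing.

The bound $|(\mathcal B_hv,w)|\le2\|h\|_\infty\|v\|_2\|\nabla w\|_2$ and Gronwall's inequality also give

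$$\|S_u(\tau)-S_{u'}(\tau)\|\le C\,\|u-u'\|_{L^2(0,\tau;L^\infty)},\tag{4.4}$$

where $C$ depends only on $\tau$ and on sup-norm bounds for the two paths. So the jumps can be smoothed, and the end values changed, on short time intervals without losing non-degeneracy.

**Proposition 6.** *Let $X,Y\subset H$ have equal finite dimension, and let $u_0,u_1\in H$ be smooth. There is a smooth $H$-valued field $u(t)$ on some interval $[0,\tau]$, equal to $u_0$ near $t=0$ and to $u_1$ near $t=\tau$, for which the pairing $(S_u(\tau)x,y)$ is non-degenerate on $X\times Y$.*

### 4.3 Periodic bursts in the depleted regime

*The two phases.* Let $\mathcal M=\Delta+\mathcal B_V$. This operator is sectorial and has compact resolvent. Let $X$ be its real spectral subspace for the eigenvalues with real part at least $\sigma\ell^{-2}$, and let $X^*$ be the corresponding subspace for the adjoint. Write $N=\dim X$, and let $\Gamma$ be the sum of these eigenvalues.

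Apply (3.1), with $n=\frac54$, to an orthonormal basis of $X$. This gives

$$N\sigma\ell^{-2}\le\Gamma\le c\int|\operatorname{curl}V|^{5/2}dV=c\,k^3\ell^{-2}.$$

With Proposition 5, it follows that $k^3\le N\le ck^3$.

The rest of the spectrum of $\mathcal M$ is separated from these eigenvalues by a gap in real part. Hence, in operator norm,

$$e^{-\Gamma t}\wedge^Ne^{t\mathcal M}\to(\,\cdot\,,\mathbf x^*)\,\mathbf x\qquad(t\to\infty),$$

where $\mathbf x$ spans $\wedge^NX$ and $\mathbf x^*$ spans $\wedge^NX^*$.

Let $Y$ be spanned by the first $N$ Stokes eigenfunctions, and let $\Gamma_0\le cN^{5/3}$ be the sum of their eigenvalues. As $s\to\infty$, $e^{\Gamma_0s}\wedge^Ne^{s\Delta}$ converges in norm to an orthogonal projection $\Pi$ whose range contains $\wedge^NY$.

*The two transitions.* Apply Proposition 6 to $X$ and $Y$, with a path from $V$ to $0$, and call its solution operator $S_1$. Then $\mathbf y=\Pi(\wedge^NS_1)\mathbf x$ is non-zero. It is a limit of decomposable $N$-vectors, so it is decomposable and represents an $N$-dimensional subspace $X_1$.

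Apply Proposition 6 again, to $X_1$ and $X^*$, with a path from $0$ to $V$. Its solution operator $S_2$ satisfies $((\wedge^NS_2)\mathbf y,\mathbf x^*)\ne0$.

*The cycle.* Put $\vartheta=2\Gamma_0/\Gamma$, so that $\vartheta\le c(k\ell)^2$. Let $u$ be the smooth time-periodic field that equals $V$ for a time $\vartheta s$, follows the first path, vanishes for a time $s$, and then follows the second path. Its linearized period map is $M=S_2e^{s\Delta}S_1e^{\vartheta s\mathcal M}$, and

$$e^{-\Gamma_0s}\wedge^NM\to(\,\cdot\,,\mathbf x^*)\,(\wedge^NS_2)\mathbf y\qquad(s\to\infty)$$

in norm. The limit has an isolated non-zero eigenvalue. So for large $s$, the compact operator $\wedge^NM$ has an eigenvalue of modulus greater than $1$.

*Enforcing depletion.* Let $\lambda>1$. With $K=1$, condition (1.2) is the same as

$$\Omega_m\le D_1^{\rho/2},\qquad\rho=\lambda-\frac{\lambda-1}m>1.\tag{4.5}$$

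The value $m=\infty$, $\rho=\lambda$ is allowed here. It implies (1.2) for every finite $m>1$, since $D_m^{4m-3}\le\Omega_\infty^{2m-2}D_1$.

Let $\omega=\operatorname{curl}u$ and $c_\rho=2^{\rho/(\rho-1)}$. Choose a smooth function $\beta(t)>0$, with the period of $u$, such that

$$0<\beta^\rho-2\|\omega\|_{2m}-c_\rho<1.$$

Then $\beta\le\frac12\beta^\rho$, and so $\|\omega\|_{2m}+\beta<\beta^\rho$. For $\kappa\in2\pi\mathbb N$ define

$$\tilde u=u+\beta(t)\kappa^{-1}(\sin\kappa x_3,\cos\kappa x_3,0).$$

The added vorticity has magnitude $\beta$ everywhere, so $\Omega_m(\tilde u)\le\|\omega\|_{2m}+\beta$. As $\kappa\to\infty$, $D_1(\tilde u)\to\|\omega\|_2^2+\beta^2$ uniformly in time. Hence $\tilde u$ obeys (4.5) at all times once $\kappa$ is large. When $\lambda=1$, the same choice with $c_\rho=1$ gives $\Omega_m\le2D_1^{1/2}$, which implies (1.2) with $K=4$.

Since $\tilde u\to u$ uniformly, (4.4) shows that the eigenvalue of $\wedge^NM$ outside the unit circle persists for large $\kappa$. The field $\tilde u$ solves (2.1) with the smooth time-periodic force $f=\partial_t\tilde u-\Delta\tilde u+\mathbb P(\tilde u\cdot\nabla\tilde u)$. This solution has $q_N>0$, and therefore

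$$d_L\ge k^3.\tag{4.6}$$

*The mean enstrophy.* The two transitions do not depend on $s$, so their contribution to $\langle D_1\rangle$ is at most $1$ if $s$ is large. The bursts occupy a fraction of the period that is at most $\vartheta$. Choosing first $s$ and then $\kappa$ large, one obtains

$$\langle D_1\rangle\le c+c\,(k\ell)^2\left(k^3\ell^{-1}+\|\operatorname{curl}V\|_{2m}^{2/\rho}\right),\tag{4.7}$$

with $c$ independent of $k$ and $\ell$. Two choices of $\ell$ are now made.

1. Take $m=\infty$ and $\ell=\delta k^{-3\lambda/(4-\lambda)}$, which satisfies $k\ell\le\delta$. Since $\|\operatorname{curl}V\|_\infty=c\ell^{-2}$, both terms in the bracket are constant multiples of $k^{12/(4-\lambda)}$. Thus
$$\langle D_1\rangle\le c\,k^{(20-8\lambda)/(4-\lambda)}=c\,k^{3/\gamma_\lambda}.$$

2. Take $m$ finite with $A_{m,\lambda}>\frac12$. Since $\|\operatorname{curl}V\|_{2m}^{2m}=ck^3\ell^{3-4m}$ and $m\rho=(4m-3)A_{m,\lambda}$, the last term in the bracket is $c\,k^{3/(m\rho)}\ell^{-1/A_{m,\lambda}}$. As $1/A_{m,\lambda}<2$, the second term of (4.7) tends to zero as $\ell\to0$ with $k$ fixed.

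Letting $k\to\infty$ and using (4.6) proves the final result.

**Proposition 7.** *Let $1\le\lambda<2$. Take $K=1$ if $\lambda>1$, and $K=4$ if $\lambda=1$.*

*(i) There is a sequence of smooth time-periodic solutions of (2.1), with smooth time-periodic forces, that obey (1.2) at all times for every $m>1$, and for which*

$$d_L\to\infty,\qquad d_L\ge c\,(1+\langle D_1\rangle)^{\gamma_\lambda}\quad\text{with }c>0 .$$

*(ii) If $m>1$ and $A_{m,\lambda}>\frac12$, there is a sequence of such solutions that obey (1.2) at all times for this $m$, and for which $d_L\to\infty$ while $\langle D_1\rangle$ remains bounded.*

## 5 Conclusion

The depletion condition (1.2) has two separate effects. For regularity and the absorbing ball, all that matters is the bound it places on the median vorticity. For the dimension, the higher moments are essential. Propositions 4 and 7 show that, over the class of smooth forces, the Kolmogorov length controls $d_L$ if and only if $A_{m,\lambda}\le\frac12$. In that range, for $L\ge\eta_K$, the best possible estimate is

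$$d_L\le c\,(L/\eta_K)^{\frac{3(4-\lambda)}{5-2\lambda}} .$$

The exponent equals the Landau–Lifshitz value $3$ only at $\lambda=1$. The simulations of [1] with $2\le m\le9$ all lie in this range.

Three questions are left open here.

Firstly, the examples of §4 use time-periodic forces acting at small scales. They do not show that the exponent of $Re$ is attained by a steady force at the box scale. Any further reduction of the exponent in (1.6) would have to use such a property of the force.

Secondly, the lower bounds concern the Lyapunov dimension. Can the fractal dimension of an attractor lying wholly in regime I be equally large?

Finally, Proposition 2 passes the curve $\lambda=2$ by a logarithm, but not by a power. Singular solutions with smooth time-dependent forces have recently been constructed by OpenAI; see [20] for a simplified proof. They have compact support, so they can be placed in a periodic box, and by Remark 1 they must leave regime I permanently before the singular time. How close to the curve $\lambda=2$ can a singular solution remain?
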